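# Products and divided powers in the Goodwillie tower of an arbitrary mapping space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite complex $K$, Ahearn and Kuhn showed that the Goodwillie tower of $X\mapsto\Sigma^\infty_+\mathrm{Map}(K,X)$ has a diagonal, given on fibers by transfers. We prove this with no hypothesis on $K$, and extend their Product Theorem from wedges to pushouts. Arone's formula for the derivatives holds exactly when $K$ has finitely generated homology. In general it is replaced by a total fiber over the lattice of partitions.

We then refine the diagonal to a system of divided powers on the tower. This yields universal differentials in every column of the mod $p$ cohomology spectral sequence, for every $K$ and every $p$. The $k$th column is an unstable module from page $(p-1)k+1$ on, whether or not the tower converges, and this bound is sharp.

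## 1. Introduction

For based spaces $K$ and $X$, write $\mathrm{Map}(K,X)$ for the space of based maps. As a functor of $X$, the spectrum $\Sigma^\infty_+\mathrm{Map}(K,X)$ has a Goodwillie tower $P^K(X)$, with maps
$$e_k:\Sigma^\infty_+\mathrm{Map}(K,X)\to P_k^K(X)=S\vee\tilde P^K_k(X)$$
and fibers $F^K_k(X)$. A cohomology theory $h^*$ gives a spectral sequence with columns $E_1^{-k}=h^*(F_k^K(X))$ and differentials $d_r:E_r^{-k}\to E_r^{-k+r}$. We grade each column by total degree.

When $K$ is a finite complex, Arone [A] built a model of the tower in which
$$F_k^K(X)\simeq \mathrm{Map}_{\mathcal S}(K^{(k)},X^{\wedge k})_{h\Sigma_k}.$$
Here $\mathrm{Map}_{\mathcal S}$ is the spectrum of stable maps, and $K^{(k)}$ is $K^{\wedge k}$ modulo its fat diagonal. Ahearn and Kuhn used this model to prove their Product and Diagonal Theorems [AK, 1.4, 1.5]. These make the spectral sequence multiplicative and express the product on $E_1$ by transfers.

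We improve those theorems in two directions. We remove the hypothesis on $K$, which requires a new description of the fibers. We also pass from products to divided powers, which gives new information even when $K$ is a sphere.

### 1.1. The Fiber Theorem

Let $M_K(Y)$ be the spectrum associated to the spaces $\mathrm{Map}(K,\Sigma^mY)$, $m\ge0$. It is $\mathrm{Map}_{\mathcal S}(K,Y)$ if $K$ has finite dimension. The diagonal of $K$ gives pairings $M_K(Y)\wedge M_K(Z)\to M_K(Y\wedge Z)$.

Let $\Pi_k$ be the poset of partitions of $\{1,\dots,k\}$, with the discrete partition $0$ as least element. The *total fiber* of a diagram $D$ on such a poset is the fiber of $D(0)\to\operatorname{holim}_{\lambda>0}D(\lambda)$. Put $\kappa_0^K(X)=S$ and
$$\kappa_k^K(X)=\operatorname*{tfib}_{\lambda\in\Pi_k}\ \bigwedge_{b\in\lambda}M_K(X^{\wedge b}).$$
The diagram is constructed coherently in §3.

**Theorem 1.1.** *For all based spaces $K$ and $X$ there is a natural equivalence*
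$$F_k^K(X)\simeq\kappa^K_k(X)_{h\Sigma_k}.$$
*Moreover, the following hold.*

1. *The natural map $\kappa_k^K(X)\to\mathrm{Map}_{\mathcal S}(K^{(k)},X^{\wedge k})$ is an equivalence for all $k$ and $X$ if and only if $\bigoplus_iH_i(K;\mathbb Z)$ is finitely generated.*
2. *If $\dim K\le d$ and $X$ is $c$-connected, with $c\ge d\ge1$, then $e_k$ is $(k+1)(c+1-d)$-connected.*

The formula for the fibers uses only that $\mathrm{Map}(K,-)$ preserves finite products, and its proof works for diagrams of spaces. It therefore also covers arbitrary homotopy limits and localization functors. We give no point-set model of the tower for infinite $K$, and we claim no convergence when $K$ has infinite dimension.

For finite $K$ the derivatives go back to Goodwillie [G3, §7]. Section spaces over finite complexes are treated by Aumonier [Au]. Related uses of partitions occur in [AC2] and [P].

### 1.2. The Product and Diagonal Theorems

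As in [AK], the smash product of towers is $(P\wedge Q)_k=\operatorname{holim}_{i+j\le k}P_i\wedge Q_j$. Restriction along $\Pi_i\times\Pi_j\subset\Pi_{i+j}$ defines a map
$$\pi^*:\kappa_{i+j}^K\to\kappa_i^K\wedge\kappa_j^K,$$
and likewise for more factors.

**Theorem 1.2.** *For all based spaces $K$, $L$ and $X$, the identification $\mathrm{Map}(K\vee L,X)=\mathrm{Map}(K,X)\times\mathrm{Map}(L,X)$ induces an equivalence of towers*
$$\mu:P^{K\vee L}(X)\xrightarrow{\sim}P^K(X)\wedge P^L(X)$$
*with the following properties.*

1. *On $k$th fibers, its $(i,j)$ component is the transfer for $\Sigma_i\times\Sigma_j\subset\Sigma_k$, followed by the map induced by*
$$\kappa_k^{K\vee L}\xrightarrow{\pi^*}\kappa_i^{K\vee L}\wedge\kappa_j^{K\vee L}\to\kappa_i^K\wedge\kappa_j^L.$$
2. *For every homotopy pushout $K\cup_AL$, it induces an equivalence of towers*
$$P^{K\cup_AL}(X)\simeq\operatorname{Tot}\big(P^K(X)\wedge P^A(X)^{\wedge\bullet}\wedge P^L(X)\big).$$
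*At the $k$th stage, $\operatorname{Tot}$ may be replaced by $\operatorname{Tot}_k$.*

Part (2) is an Eilenberg–Moore theorem for the towers, with no connectivity or finiteness assumption.

**Corollary 1.3.** *For every $K$, the diagonal of $\mathrm{Map}(K,X)$ induces a map $\Psi:P^K(X)\to P^K(X)\wedge P^K(X)$, given on fibers by the transfer followed by $\pi^*$. If $h^*$ has products, the spectral sequence is one of differential graded algebras, compatibly with the cup product.*

For finite $K$ and $L$, Theorem 1.2(1) and the corollary are the theorems of [AK]. The bare existence of $\mu$ is a case of the product rule of Hahn and Yuan [HY], which Blans and Blom [BB] have refined. The new points are the description on fibers and part (2).

### 1.3. The Divided Power Theorem

Let $P^\infty$ be the Goodwillie tower of $\Sigma^\infty_+\Omega^\infty$ on spectra. Its fibers are the extended powers $D_mZ=(Z^{\wedge m})_{h\Sigma_m}$.

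**Theorem 1.4.** *For all $K$, $X$ and $k\ge1$ there is a natural map of towers*
$$\gamma:P^K_j(X)\to P^\infty_{\lfloor j/k\rfloor}\big(\tilde P_k^K(X)\big),\qquad j\ge0,$$
*with the following properties.*

1. *It lies under the map $\mathrm{Map}(K,X)\to\Omega^\infty\tilde P_k^K(X)$ adjoint to $e_k$.*
2. *On $km$th fibers it is the composite*
$$F^K_{km}\xrightarrow{\mathrm{Tr}}(\kappa^K_{km})_{h(\Sigma_k\wr\Sigma_m)}\xrightarrow{\pi^*}D_mF_k^K\to D_m\tilde P_k^K.$$

Thus any map of spectra $\xi:\tilde P^K_k(X)\to h$ determines a map of towers
$$\xi_\#:P^K_j(X)\to P^\infty_{\lfloor j/k\rfloor}(h).$$
Each differential $d_r$ for $\Omega^\infty h$ then forces a formula for $d_{kr}$ in the spectral sequence for $\mathrm{Map}(K,X)$. The next result shows that this target is a universal example.

**Proposition 1.5.** *Let $h$ be bounded below and let $k,N\ge1$. There are a sphere $K$, a space $X$ and a map $\xi:\tilde P_k^K(X)\to h$ such that $\xi_\#$ is a map of towers admitting a section, followed by a map that is $N$-connected at every stage $j\le N$.*

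Now take cohomology with $\mathbb F_p$ coefficients. Call a class $x$ of degree $q$ *even* if $q$ is even or $p=2$. For such $x$, put $\theta x=\beta P^{q/2}x$ if $p$ is odd, and $\theta x=Sq^{q+1}x$ if $p=2$. Operations of negative index are zero.

For even $x\in E_1^{-k}$, let $\gamma_m(x)\in E_1^{-km}$ be the pullback of $x^{\otimes m}\in H^*(D_mF^K_k)$ along $\pi^*\circ\mathrm{Tr}$. Then $m!\,\gamma_m(x)=x^m$. We set $\gamma_m(x)=0$ for $m<0$.

**Theorem 1.6.** *Let $K$ and $X$ be arbitrary, and let $x\in E_1^{-k}$ be even of degree $q$, with $k\geq 1$.*

1. *If $x$ survives to $E_r$ with $r<k$, then so does $\gamma_m(x)$, and*
$$d_r\gamma_m(x)=\gamma_{m-1}(x)\,d_rx.$$
2. *If $x$ is a permanent cycle, then $\gamma_m(x)$ survives to $E_{(p-1)k}$, and*
$$d_{(p-1)k}\gamma_m(x)=c_q\,\gamma_{m-p}(x)\,\theta x,$$
*where $c_q\in\mathbb F_p^\times$ depends only on $p$ and $q$.*

A class in column $k$ that survives to $E_k$ is a permanent cycle, so every even class is covered.

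**Theorem 1.7.** *For all $K$ and $X$, the image of $H^*(P^K_k(X))\to H^*(P^K_{pk}(X))$ is an unstable module over the Steenrod algebra. Hence $E_r^{-k}$ is unstable for $r>(p-1)k$. For every $p$ and every $k\ge1$, there are $K$ and $X$ for which $E^{-k}_{(p-1)k}$ is not unstable.*

Theorems 1.4 and 1.6, and the first two assertions of Theorem 1.7, hold equally for $P^\infty(X)$ with $X$ any spectrum. By duality, the homology $E^\infty$ term of that tower is always unstable. Kuhn and McCarty asked this at $p=2$ [KM, Remark 1.10].

For $K=S^n$, the wreath product transfers appear in [K] and [BHRS], and divided powers on $E_1$ are studied in [BHRS] and [GSS]. The case $K=S^n$, $k=1$, $m=p$ of Theorem 1.6(2) is due to Kuhn [K] for $p=2$, and to Büscher, Hebestreit, Röndigs and Stelzer [BHRS, 4.1] for odd $p$. Its ancestor is the classical differential on divided powers in the Eilenberg–Moore spectral sequence [S]. Kuhn and McCarty [KM] reach higher columns for $P^\infty$ at $p=2$ by using Dyer–Lashof operations, which a general mapping space lacks. The idea of refining a diagonal by a map to the tower of $\Sigma^\infty\Omega^\infty$ occurs in [AC1] and in Heuts's Tate coalgebras [H].

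### 1.4. Organization of the paper

Section 2 collects what we need from calculus. The fibers are identified in §3, and the Product and Diagonal Theorems are proved in §4. Section 5 proves Theorem 1.4 and Proposition 1.5, and §6 deduces the mod $p$ results. The appendix proves the connectivity estimate.

## 2. Background material on calculus

### 2.1. Conventions

We work with $\infty$-categories, so all limits and colimits are homotopy ones. Write $\mathcal T$ for based spaces, $\mathcal S$ for spectra, and $\mathcal C$ for a pointed $\infty$-category with finite colimits. Functors are not assumed to preserve filtered colimits.

For $G:\mathcal C\to\mathcal S$, let $F_nG$ be the fiber of $P_nG\to P_{n-1}G$. For a functor $H$ of variables $(Y_i)_{i\in I}$, let $\mathcal LH$ be its multilinear part, obtained by applying $F_1$ in each variable. It is a retract of $P_{1,\dots,1}H$. Put
$$\partial_IG=\mathcal L\,G\Big(\bigvee_{i\in I}Y_i\Big),$$
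and write $\partial_nG$ when $I=\{1,\dots,n\}$. We use the following facts from [G3] and [L, §6.1].

**(C1)** The universal map from $G$ to an $n$-excisive functor is $G\to P_nG=\operatorname{colim}_i T_n^iG$, where
$$T_nG(X)=\lim_{\emptyset\ne U\subset\{0,\dots,n\}}G(U*X).$$
So $P_n$ commutes with colimits in $G$, with smashing with a fixed spectrum, and with precomposition by functors preserving finite colimits.

**(C2)** A functor that is $n_a$-excisive in its $a$th variable is $(\sum n_a)$-excisive on the product category. A multilinear functor of $n$ variables is $n$-homogeneous there. The same holds after restriction to the diagonal.

**(C3)** The functor $\partial_n$ is an equivalence from $n$-homogeneous functors to symmetric multilinear ones, with inverse $\Lambda\mapsto\Lambda(X,\dots,X)_{h\Sigma_n}$. For any $G$, we have $\partial_nG\simeq\partial_nF_nG$.

### 2.2. Composites and smash products

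The next two lemmas are essentially [AC1, 3.1] and the product rule of [HY]. We include proofs to show that no finiteness is needed.

**Lemma 2.1.** *Let $R:\mathcal C'\to\mathcal C$ be reduced. If $P_nG=0$, then $P_n(GR)=0$. Hence $P_n(GR)\simeq P_n((P_nG)R)$ for every $G$.*

*Proof.* The cube $U\mapsto U*R(X)$ is left Kan extended from the sets with $|U|\le1$, where it agrees with $R(U*X)$. The resulting map of cubes factors $GR\to T_n(GR)$ through $(T_nG)R$.

So any map from $GR$ to an $n$-excisive functor extends over $(T_nG)R$. Repeating this, it extends over $(P_nG)R$. If $P_nG=0$, every such map is null, and $P_n(GR)=0$. For the last claim, apply this to the fiber of $G\to P_nG$. ∎

**Lemma 2.2.** *There is a natural equivalence of towers*
$$P(G_1\wedge\dots\wedge G_m)\simeq PG_1\wedge\dots\wedge PG_m,$$
*compatible with permutations. The splitting of its fibers corresponds to a splitting*
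$$\partial_I\Big(\bigwedge_aG_a\Big)\simeq\prod_{I=I_1\sqcup\dots\sqcup I_m}\ \bigwedge_a\partial_{I_a}G_a,$$
*whose components are induced by the collapse maps $\bigvee_IY_i\to\bigvee_{I_a}Y_i$.*

*Proof.* The $n$th stage on the right is $n$-excisive by (C2). This gives the map, and both sides are exact in each $G_a$.

Suppose $P_nG_1=0$, and put $H(X_1,\dots,X_m)=\bigwedge G_a(X_a)$. The functor $P_nH$ is $n$-excisive in $X_1$. So $H\to P_nH$ factors through $P_nG_1\wedge G_2\wedge\dots\wedge G_m=0$, and $P_nH=0$. Restricting to the diagonal shows that both $n$th stages vanish.

We may therefore assume that each $G_a$ is homogeneous, of degree $j_a$ say. The smash product is then homogeneous of degree $\sum j_a$, by (C2) and (C3). The right side is the limit of the constant diagram with value $\bigwedge G_a$ on the poset $\{i_a\ge j_a,\ \sum i_a\le n\}$. This poset is contractible if $\sum j_a\le n$ and empty otherwise, which proves the equivalence.

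For $\sum i_a=n$, the projection on fibers from [AK, 5.3] is
$$F_n\Big(\bigwedge G_a\Big)\to F_n\Big(\bigwedge P_{i_a}G_a\Big)\xleftarrow{\sim}\bigwedge F_{i_a}G_a.$$
By naturality the last claim reduces to homogeneous $G_a$. There it follows from (C3) by multilinear expansion. ∎

### 2.3. Transfers

**Lemma 2.3.** *Let $\Lambda$ and $\Lambda'$ be multilinear in $n$ variables, with $\Lambda$ symmetric under $\Sigma_n$ and $\Lambda'$ under a subgroup $H$. Every natural map*
$$g:\Lambda(X,\dots,X)_{h\Sigma_n}\to\Lambda'(X,\dots,X)_{hH}$$
*is homotopic to $f_{hH}\circ\mathrm{Tr}$, where $f$ is $\partial_ng$ followed by projection to the summand $\Lambda'$.*

*Proof.* The derivative of the target is $\mathrm{Ind}_H^{\Sigma_n}\Lambda'\simeq\mathrm{Coind}_H^{\Sigma_n}\Lambda'$. By adjunction, $\partial_ng$ is the unit $\Lambda\to\mathrm{Coind}\,\Lambda$ followed by $\mathrm{Coind}f$. On homotopy orbits the unit is the transfer. Now use (C3). ∎

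Let $\Gamma:\mathcal C\to\mathcal T$ be reduced, and put $G=\Sigma^\infty_+\Gamma$. For a decomposition $\sigma$ of $I=\{1,\dots,n\}$ into subsets $I_a$, the collapse maps give $\Gamma(\bigvee_IY_i)\to\prod_a\Gamma(\bigvee_{I_a}Y_i)$, and hence
$$c_\sigma:\partial_IG\to\bigwedge_a\partial_{I_a}G.$$
If $H\subset\Sigma_n$ permutes the $I_a$, set all variables equal to $X$ and define
$$\tau(\sigma,H):F_nG\xrightarrow{\mathrm{Tr}}(\partial_IG)_{hH}\xrightarrow{c_\sigma}\Big(\bigwedge_a\partial_{I_a}G\Big)_{hH}.$$
Transfers are natural and transitive, and the $c_\sigma$ are coassociative. So following such a map by a further transfer, or by such maps on its factors, gives the map $\tau$ for the final decomposition and subgroup. We call this *transitivity*.

## 3. The Fiber Theorem

In this section $\mathcal C$ is $\mathcal T$ or a category of diagrams in $\mathcal T$.

### 3.1. A formula for the derivatives of any functor

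Let $I$ have $k\ge1$ elements, let $\Pi_I$ be its poset of partitions, and write $Y^b=\bigwedge_{i\in b}Y_i$. For $\lambda\in\Pi_I$ put
$$W_\lambda=\bigvee_{\{i\}\in\lambda}Y_i\ \subset\ R_\lambda=\prod_{b\in\lambda}Y^b.$$
The quotient maps from products to smash products make $(R_\lambda,W_\lambda)$ a functor of $\lambda$. On simplicial sets this is strictly functorial, homotopy invariant, and natural in bijections of $I$, so no coherence problem arises.

If $\lambda>0$, then $W_\lambda$ is independent of some variable, and $\mathcal LG(W_\lambda)=0$. We obtain a symmetric natural map
$$\phi:\partial_IG\simeq\operatorname*{tfib}_\lambda\mathcal LG(W_\lambda)\to\operatorname*{tfib}_\lambda\mathcal LG(R_\lambda).$$

**Theorem 3.1.** *The map $\phi$ is an equivalence for every functor $G:\mathcal C\to\mathcal S$.*

*Proof.* Both sides preserve colimits in $G$.

Suppose first that $P_kG=0$. The source vanishes by (C3). By Lemma 2.1, $P_k(GR_\lambda)=0$ on $\mathcal C^I$. Since $P_{1,\dots,1}(GR_\lambda)$ is $k$-excisive, the universal map to it from $GR_\lambda$ is null, so it is zero. Thus the target vanishes too.

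We may therefore replace $G$ by $P_kG$, and then by one of its fibers. By (C3) it suffices to treat $G(X)=\Lambda(X,\dots,X)$, with $\Lambda$ multilinear in $n$ variables.

If $\ell$ is linear, the cofiber sequence $A\vee B\to A\times B\to A\wedge B$ shows that the projections give an equivalence
$$\ell(A\times B)\simeq\ell(A)\times\ell(B)\times\ell(A\wedge B).$$
By induction, the projections give an equivalence
$$G(R_\lambda)\simeq\prod_{(S_1,\dots,S_n)}\Lambda(Y^{S_1},\dots,Y^{S_n}),$$
where each $S_a$ runs over the nonempty unions of blocks of $\lambda$. As a diagram in $\lambda$, this is a product indexed by all $n$-tuples of nonempty subsets of $I$. The factor belonging to a tuple is constant on those $\lambda$ for which each $S_a$ is a union of blocks, and is zero elsewhere.

In the variable $Y_i$, this factor is homogeneous of degree $\#\{a:i\in S_a\}$. So $\mathcal L$ kills it unless the $S_a$ form an ordered partition $\sigma$ of $I$. In that case the factor is supported on $\{\lambda\le\sigma\}$. If $\sigma$ is not discrete, the poset $\{0<\lambda\le\sigma\}$ is contractible, and the total fiber is zero.

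What remains is the product of the spectra $\Lambda(Y_{s(1)},\dots,Y_{s(n)})$ over the bijections $s:\{1,\dots,n\}\to I$. The same projections identify $\partial_IG$ with this product. ∎

### 3.2. Functors that preserve products

Let $\Gamma:\mathcal C\to\mathcal T$ preserve finite products, and put $G=\Sigma^\infty_+\Gamma$. Its linear part is
$$M(Y)=F_1G(Y)=\operatorname*{colim}_m\Sigma^{-m}\Sigma^\infty\Gamma(\Sigma^mY).$$
We have $G(R_\lambda)\simeq\bigwedge_bG(Y^b)$, and $Y^b$ preserves colimits in each variable. So (C1) gives
$$\mathcal LG(R_\lambda)\simeq\bigwedge_{b\in\lambda}M(Y^b).$$
Write $\kappa_I$ for the total fiber of this diagram. For $\Gamma=\mathrm{Map}(K,-)$ and all $Y_i=X$, this is the definition of $\kappa^K_k(X)$. Theorem 3.1 and (C3) now prove the first assertion of Theorem 1.1.

### 3.3. When Arone's formula holds

Smashing maps together gives $\mathrm{Map}(K,R_\lambda)\to\mathrm{Map}(K^{\wedge\lambda},Y^I)$, naturally in $\lambda$. The partial diagonals $K^{\wedge\lambda}$ with $\lambda>0$ have the fat diagonal as their homotopy colimit. Stabilizing and taking total fibers gives the comparison map of Theorem 1.1(1).

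*Proof of Theorem 1.1(1).* Put $N(Y)=\mathrm{Map}_{\mathcal S}(K,Y)$. If $H_*(K)$ is finitely generated, then $\Sigma^2K$ is equivalent to a finite complex. So $M_K\simeq N$, and the comparison is an equivalence at each $\lambda$.

Conversely, the cases $k=1,2$ with $X=Y\vee Z$ show that
$$\nu:N(Y)\wedge N(Z)\to\mathrm{Map}_{\mathcal S}(K\wedge K,Y\wedge Z)$$
is an equivalence for all spaces $Y$ and $Z$. From here on we also write $K$ for $\Sigma^\infty K$.

Take $Y=Z=K$, and let $V=\tilde H_*(K;\mathbb F)$ for a field $\mathbb F$. The twist map of $K\wedge K$ is in the image of $\nu$. Hence the twist on $V\otimes V$ is a finite sum $\sum a_i\otimes b_i$ of tensor products of endomorphisms. Fix a homogeneous $v\neq0$. Evaluating on $v\otimes w$ shows that every $w$ lies in the span of the $a_iv$. So $V$ is finite dimensional. In particular, $K/p$ is a finite spectrum for each prime $p$.

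*Suppose $V=\tilde H_*(K;\mathbb Q)\ne0$.* Take $Y=S^3_{\mathbb Q}$. Up to a shift, $\nu$ is $V^*$ tensored with the natural map
$$\pi_*N(Z)\otimes\mathbb Q\to\mathrm{Hom}(V,\tilde H_*(Z;\mathbb Q)),$$
which is therefore an isomorphism. So $N(S^0)\wedge Z\to N(Z)$ is a rational equivalence. It is an equivalence mod each $p$, because $K/p$ is finite. Hence it is an equivalence. Taking $Z=K$ shows that the identity of $K$ factors through a finite spectrum.

*Suppose $K$ is rationally trivial.* Then $K$ is canonically a module over the profinitely completed sphere. So $\hat{\mathbb Z}$ acts on $K$, and $a\wedge1=1\wedge a$ on $K\wedge K$ for each $a\in\hat{\mathbb Z}$. Let $B$ be the image of $\hat{\mathbb Z}$ in $\pi_0N(K)$. Since $\nu$ is an equivalence, $a\otimes1=1\otimes a$ in $B_{\mathbb Q}\otimes B_{\mathbb Q}$, so $\dim B_{\mathbb Q}\le1$.

The primary decomposition of $K$ shows that $B=\prod_pB_p$, with $B_p$ a quotient ring of $\mathbb Z_p$. Such a product is either finite or of infinite rank. So the identity of $K$ has finite order $t$, and $K$ is a retract of the finite spectrum $K/t$. ∎

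## 4. The Product and Diagonal Theorems

### 4.1. The maps on fibers

**Lemma 4.1.** *If $\Gamma$ preserves finite products, then $\phi$ identifies $c_\sigma$ with the restriction map $\pi^*:\kappa_I\to\bigwedge_a\kappa_{I_a}$, equivariantly for the stabilizer of $\sigma$.*

*Proof.* For $\lambda=(\lambda_a)$ in $\prod_a\Pi_{I_a}\subset\Pi_I$, there are inclusions
$$W_\lambda\subset\prod_aW_{\lambda_a}\subset\prod_aR_{\lambda_a}=R_\lambda.$$
Apply $\mathcal LG$ and take total fibers over $\prod\Pi_{I_a}$, which may be done one factor at a time. The first inclusion gives $c_\sigma$, and the second gives $\bigwedge_a\phi$. Their composite gives $\pi^*\phi$. ∎

*Proof of Corollary 1.3 and Theorem 1.2(1).* Lemma 2.2 supplies $\mu$, and it turns the diagonal $G\to G\wedge G$ into $\Psi$. By Lemmas 2.2 and 2.3, the $(i,j)$ component of $\Psi$ on fibers is $\tau(\sigma,\Sigma_i\times\Sigma_j)$, for any reduced $\Gamma$. Lemma 4.1 puts this in the stated form. Multiplicativity of the spectral sequence follows from the pairing of spectral sequences in [AK, 5.4].

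Finally, $\mu$ is the diagonal of $P^{K\vee L}$ followed by the restrictions to $K$ and $L$. ∎

### 4.2. Pushouts

*Proof of Theorem 1.2(2).* Let $B=K\cup_AL$, and let $B_n=K\vee A^{\vee n}\vee L$ be its bar resolution. Through $\mu$, the cosimplicial tower in the statement is $P^{B_\bullet}(X)$.

Call an augmented cosimplicial spectrum *good* if the augmentation is an equivalence to $\operatorname{Tot}_s$ for every $s\ge k$. Each $\operatorname{Tot}_s$ is a finite limit, so good objects are closed under finite limits, extensions and homotopy orbits. By Theorem 1.1, it suffices to show that
$$\bigwedge_{a=1}^lM_B(Z_a)\to\bigwedge_{a=1}^lM_{B_\bullet}(Z_a)$$
is good for $l\le k$ and all spaces $Z_a$.

Filtered colimits of spaces commute with pullbacks, so $M_B\simeq M_K\times_{M_A}M_L$. Likewise $M_{B_\bullet}=M_K\times M_A^\bullet\times M_L$ is the usual cosimplicial resolution of this pullback, and it remains such a resolution after smashing with any spectrum. The totalization of the diagonal of a multicosimplicial object is the iterated totalization. Working one factor at a time, we see that the augmentation is an equivalence to $\operatorname{Tot}$.

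Each codegeneracy projects away one copy of $M_A$. So the $n$th conormalized term consists of those summands of the smash product that involve all $n$ copies. There are none when $n>l$. Hence $\operatorname{Tot}\simeq\operatorname{Tot}_s$ for $s\ge l$. ∎

## 5. The Divided Power Theorem

In this section and the next, $\Gamma:\mathcal C\to\mathcal T$ is any reduced functor, such as $\mathrm{Map}(K,-)$ or $\Omega^\infty$. Put $G=\Sigma^\infty_+\Gamma$ and $Z=P_k(\Sigma^\infty\Gamma)$.

### 5.1. Construction

By (C2), $D_iZ$ is $ki$-excisive, so $P^\infty_mZ$ is $km$-excisive. The maps
$$G\to\Sigma^\infty_+\Omega^\infty Z\to P^\infty_{\lfloor j/k\rfloor}Z$$
therefore factor uniquely through a map of towers $\gamma$ out of $PG$. This proves Theorem 1.4(1).

Fix $m\geq1$, and consider
$$G\to P_m^\infty Z\leftarrow D_mZ.\tag{5.1}$$
The second map has $k(m-1)$-excisive cofiber, so it is an equivalence on $F_n$ for $n>k(m-1)$. By Lemma 2.2, the tower of $D_mZ$ is $(PZ)^{\wedge m}_{h\Sigma_m}$, and
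$$F_n(D_mZ)\simeq\bigvee_\sigma\Big(\bigwedge_a\partial_{I_a}G\Big)_{hH_\sigma}.$$
Here $\sigma$ runs over the isomorphism classes of partitions of $I=\{1,\dots,n\}$ into $m$ blocks $I_a$ of size at most $k$, and $H_\sigma$ is the stabilizer of $\sigma$.

**Lemma 5.1.** *For $n>k(m-1)$, the map $F_nG\to F_n(D_mZ)$ given by (5.1) has components $\tau(\sigma,H_\sigma)$.*

*Proof.* For spectra $Z_1,\dots,Z_m$, the counits give a map $\Sigma^\infty_+\Omega^\infty\prod Z_a\to\bigwedge Z_a$. Its target is $m$-excisive, so it factors through a symmetric natural map
$$\rho:P^\infty_m\Big(\prod Z_a\Big)\to\bigwedge Z_a.$$
This is the map that identifies $\partial_m(\Sigma^\infty_+\Omega^\infty)$ with the smash product. So on the fiber $D_m(\prod Z_a)$ it is the projection to the summand $\bigwedge Z_a$.

Take $Z_a=Z(\bigvee_{I_a}Y_i)$. By Lemma 2.2, the projection of $\partial_I(D_mZ)\simeq\partial_I(P_m^\infty Z)$ to the summand indexed by $\sigma$ is $\mathcal L$ applied to
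$$P^\infty_mZ\Big(\bigvee_IY_i\Big)\to P^\infty_m\Big(\prod Z_a\Big)\xrightarrow{\rho}\bigwedge Z_a.$$
Precomposing with the first map of (5.1) gives
$$G\Big(\bigvee_IY_i\Big)\to\bigwedge_a G\Big(\bigvee_{I_a}Y_i\Big)\to\bigwedge_a Z_a.$$
Since $1\le|I_a|\le k$, we have $\partial_{I_a}G\simeq\partial_{I_a}Z$. So the multilinear part of this composite is $c_\sigma$. Now apply Lemma 2.3. ∎

For $n=km$ the only summand is $D_mF_kG$. With Lemma 4.1, this proves Theorem 1.4(2).

### 5.2. The universal example

*Proof of Proposition 1.5.* For $(Y_i)\in\mathcal T^k$, put
$$X=\bigvee_i\Sigma^2Y_i,\qquad X'=\Sigma^{k+1}Y_1\wedge\dots\wedge Y_k.$$
By the Hilton–Milnor theorem [M], $\Omega X'$ is a natural retract of $\Omega X$. (This use of that theorem in calculus follows [AKa].)

Take Goodwillie towers on $\mathcal T^k$. By (C1), the tower of $\Sigma^\infty_+\Omega^nX$ is $P^{S^n}_j(X)$. By Lemma 2.1, the tower of $\Sigma^\infty_+\Omega^nX'$ is $P^{S^n}_{\lfloor j/k\rfloor}(X')$, because $F_i^{S^n}(X')$ is homogeneous of degree $ik$. So for $n\geq1$ the retraction induces a map of towers with a section,
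$$s:P_j^{S^n}(X)\to P^{S^n}_{\lfloor j/k\rfloor}(X').$$

At $j=k$ this gives a map $\xi_0:\tilde P_k^{S^n}(X)\to\Sigma^{-n}\Sigma^\infty X'$. The map $(\xi_0)_\#$ is $s$ followed by the canonical map $P^{S^n}(X')\to P^\infty(\Sigma^{-n}\Sigma^\infty X')$, since both are natural in the $Y_i$ and lie under the same map. By [AK, 1.2, 1.3], the canonical map is induced on $i$th fibers by the inclusion of little cubes spaces $\mathcal C(n,i)\to\mathcal C(\infty,i)$, which is $(n-1)$-connected.

Now take $Y_1=\Omega^\infty\Sigma^{n-k-1}h$, and $Y_i=S^0$ for $i>1$. Let $\xi$ be $\xi_0$ followed by the counit $\Sigma^{-n}\Sigma^\infty X'\to h$. Since $h$ is bounded below, the connectivity of this counit tends to infinity with $n$. For each $i$, so does the connectivity of $P_i^{S^n}(X')\to P^\infty_i(h)$. ∎

## 6. Universal differentials and instability

### 6.1. Calculations in the tower $P^\infty$

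**Lemma 6.1.** *In the spectral sequence of $P^\infty(Y)$, we have $d_r=0$ unless $p-1$ divides $r$.*

*Proof.* Multiplication by an integer $u$ on $Y$ acts on $H^*(D_jY)$ as $u^j$, and commutes with the differentials. Take $u$ to be a primitive root mod $p$. ∎

**Lemma 6.2.** *For every spectrum $Y$, the image $U(Y)$ of $H^*(Y)\to H^*(\tilde P^\infty_p(Y))$ is unstable.*

*Proof.* We first show that $\theta w=0$ for even $w\in U(Y)$ of degree $t\ge2$. By naturality, we may take $Y=\Sigma^tH\mathbb F_p$ and $w$ the fundamental class. The tower then converges [AK, 1.3], and $D_iY$ is $(it-1)$-connected. So $H^*(\tilde P^\infty_p(Y))\to H^*(K(\mathbb F_p,t))$ is injective in degree $pt+1$. The claim follows from the instability of the target.

For a based space $B$, the assembly map $B\wedge\tilde P^\infty_p(Y)\to\tilde P^\infty_p(B\wedge Y)$ lies over $B\wedge Y$. Hence $\theta(b\otimes x)=0$ in $\tilde H^*(B)\otimes U(Y)$ whenever $b\otimes x$ is even of degree at least $2$.

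Let $x\in U(Y)$ have degree $q$. Take $B=\Sigma^sB\mathbb Z/p$, with the usual generators $u$ and $y=\beta u$, and let $a$ be large. In each case below, the Cartan formula gives one bihomogeneous component of $\theta(b\otimes x)$.

- For $p$ odd and $2j\ge q$, take $s=2j-q$ and $b=\Sigma^sy^a$. The component is $\pm\Sigma^sy^{ap}\otimes\beta P^jx$.
- For $p$ odd and $2j>q$, take $s=2j-q-1$ and $b=\Sigma^suy^a$. The component is $\pm\Sigma^sy^{ap+1}\otimes P^jx$.
- For $p=2$ and $j>q$, take $s=j-q-1$ and $b=\Sigma^su^a$. The component is $\Sigma^su^{2a}\otimes Sq^jx$.

These components all vanish, which is the instability condition. ∎

**Lemma 6.3.** *Let $Y=\Sigma^qH\mathbb F_p$, and suppose its fundamental class $\iota$ is even. There is a unit $c_q$ such that, for all $m$,*
$$d_{p-1}\gamma_m(\iota)=c_q\,\gamma_{m-p}(\iota)\,\theta\iota.$$

*Proof.* By Lemma 6.1, $E_{p-1}=E_1$. The class $\gamma_m=\gamma_m(\iota)$ spans $H^{mq}(D_mY)$. Since products are transfers, $\gamma_a\gamma_b=\binom{a+b}a\gamma_{a+b}$. For $m<p$ both sides of the formula vanish, because column $0$ splits off.

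Let $m=p$. If $q\le-2$, the target group $H^{pq+1}(Y)$ is zero. Otherwise $\theta\iota\ne0$. By Lemma 6.2 it is hit from a column numbered at most $p$, and by Lemma 6.1 from column $p$. The source has degree $pq$, so it is a multiple of $\gamma_p$. This defines $c_q$.

Let $m>p$. Put $\delta_i=d_{p-1}\gamma_i-c_q\gamma_{i-p}\theta\iota$, and assume $\delta_i=0$ for $i<m$.

Suppose $m$ is not a power of $p$. Choose $0<a<m$ with $\binom ma$ prime to $p$. The operator $\gamma_i\mapsto\gamma_{i-p}$ is a derivation, being the $p$th power of the derivation $\gamma_i\mapsto\gamma_{i-1}$. So
$$\binom ma\delta_m=\delta_a\gamma_{m-a}+\gamma_a\delta_{m-a}=0.$$

Suppose $m$ is a power of $p$. By Lemma 2.2 and the Künneth theorem, the fold map $Y\vee Y\to Y$ makes the spectral sequence one of Hopf algebras. The coproduct of $\gamma_i$ is $\sum\gamma_a\otimes\gamma_{i-a}$, and $\theta\iota$ is primitive. By the inductive assumption, $\delta_m$ is therefore primitive.

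It lies in column $j=m-p+1$, where $j>1$ is prime to $p$. The $(j-1,1)$ component of the coproduct is restriction to $\Sigma_{j-1}\subset\Sigma_j$, which is injective because the index is prime to $p$. So $\delta_m=0$. ∎

### 6.2. Arbitrary mapping spaces

*Proof of Theorem 1.6.* (2) Extend $x$ to a map $\xi:Z(X)\to\Sigma^qH\mathbb F_p$. By Theorem 1.4(2), the map induced by $\xi_\#$ on $E_1$ sends $\gamma_m(\iota)$ to $\gamma_m(x)$ and $\theta\iota$ to $\theta x$. It is multiplicative by transitivity, and it carries $d_r$ to $d_{kr}$. Now apply Lemmas 6.1 and 6.3.

(1) Model the mod $p$ chains of the tower $PZ(X)$ by the quotients $C/C^{j+1}$ of a filtered complex
$$C=C^1\supset\dots\supset C^k\supset C^{k+1}=0.$$
By Lemma 2.2, the tower of $D_mZ$ is then modeled by the tensor product filtration on $W\otimes_{\Sigma_m}C^{\otimes m}$, where $\epsilon:W\to\mathbb F_p$ is a free resolution.

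Choose a cochain $\xi$ on $C$ that represents $x$ on $C^k$, such that $\delta\xi$ vanishes on $C^{k-r+1}$. On $C^{k-r}/C^{k-r+1}$, the cochain $\delta\xi$ gives a representative $y$ of $d_rx$. Since $x$ is even, $\xi^{\otimes m}$ is $\Sigma_m$-invariant. The cochain $\epsilon\otimes\xi^{\otimes m}$ represents $x^{\otimes m}$ in filtration $km$, and its coboundary is
$$\epsilon\otimes\sum\xi\otimes\dots\otimes\delta\xi\otimes\dots\otimes\xi.$$
This vanishes in filtration $km-r+1$. On the fiber numbered $km-r$, it is $x^{\otimes(m-1)}\otimes y$ on the summand $D_{m-1}F_kG\wedge F_{k-r}G$, and zero on the other summands.

Since $r<k$, all the columns involved are numbered above $k(m-1)$. So (5.1) carries this differential to the spectral sequence of $G$. By Lemma 5.1 and transitivity, the two classes go to $\gamma_m(x)$ and $\gamma_{m-1}(x)y$. ∎

*Proof of Theorem 1.7.* The reduced projection $\tilde P_{pk}G\to Z$ factors through $\tilde P^\infty_p(Z)$ by way of $\gamma$. The first assertion therefore follows from Lemma 6.2.

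Let $r>(p-1)k$. Then $r>k$, so $H^*(P_kG)$ maps onto $E_r^{-k}$. A class that dies in $H^*(P_{pk}G)$ is hit by a differential of length at most $(p-1)k$, so it maps to zero in $E_r^{-k}$. Thus $E_r^{-k}$ is a quotient of an unstable module.

For sharpness, take $h=\Sigma^2H\mathbb F_p$. By Lemma 6.1, $\theta\iota$ is nonzero on page $p-1$ of the spectral sequence of $P^\infty(h)$. It is therefore nonzero on page $(p-1)k$ for the reindexed tower $P^\infty_{\lfloor j/k\rfloor}(h)$. This statement involves only finitely many stages and degrees. For large $N$, Proposition 1.5 then gives a class $x\in E^{-k}_{(p-1)k}$ with $\theta x\ne0$. ∎

## Appendix A. Convergence when $K$ has finite dimension

We prove Theorem 1.1(2) by Goodwillie's argument for finite complexes [G2, §4], which uses only the dimension of $K$.

Consider a strongly cocartesian cube of spaces, indexed by a set $S$ with $k+1$ elements, whose initial maps are $n_s$-connected with $n_s>d$. By [G2, 2.3], each face in the directions $T\subset S$ is $(1+\sum_T(n_s-1))$-cartesian.

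The functor $\mathrm{Map}(K,-)$ preserves limits. By obstruction theory it lowers the connectivity of maps by at most $d$. So after applying it, each such face is $n(T)$-cartesian, where
$$n(T)=1-d+\sum_{s\in T}(n_s-1).$$

By [G2, 2.6], the resulting cube is $N$-cocartesian, where $N$ is the minimum of $k+\sum_{T\in\lambda}n(T)$ over the partitions $\lambda$ of $S$. Since $d\ge1$, the discrete partition attains the minimum. Applying $\Sigma^\infty_+$ then gives a $\sum_s(n_s-d)$-cartesian cube.

This is Goodwillie's condition $E_k((k+1)d,\,d+1)$ for $G=\Sigma^\infty_+\mathrm{Map}(K,-)$. By [G3, 1.4], it implies that each map $T_k^iG(X)\to T_k^{i+1}G(X)$ is at least $(k+1)(c+1-d)$-connected when $X\to*$ is $(c+1)$-connected. The same then holds for $e_k$. ∎
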